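\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\partial \mathbb D}

\title{A short proof of Nicolau's description of contractive self-mappings of the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nicolau characterized the analytic self-maps of the disc whose hyperbolic derivative stays away from one by a condition on the arc averages of an Aleksandrov-Clark measure, and by the Bekoll\'e-Bonami $B_2$ condition for its Poisson integral. We give a short proof of this theorem. All three conditions are read from one probability measure, and the cancellation estimates of the original proof are replaced by the formula for a variance. His descriptions in terms of the inner-outer factorization and of boundary mixing follow from the same estimates.
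\end{abstract}

\section{Introduction}

Write $\D$ for the open unit disc, $m$ for length on $\T$ and $A$ for area on $\D$, both normalized to have total mass one. The hyperbolic derivative of an analytic mapping $f:\D\to\D$ is
$$
D_h(f)(z)=\frac{(1-|z|^2)|f'(z)|}{1-|f(z)|^2},\quad z\in\D .
$$
By the Schwarz Lemma it never exceeds $1$. Following \cite{N}, we call $f$ contractive when $D(f)=\sup_{\D}D_h(f)<1$.

For each $\alpha\in\T$, the Herglotz representation
\begin{equation}\label{AC}
F(z):=\frac{\alpha+f(z)}{\alpha-f(z)}=\int_{\T}\frac{\xi+z}{\xi-z}\,d\sigma_\alpha(\xi)+i\operatorname{Im}F(0)
\end{equation}
defines a positive measure $\sigma_\alpha$, the Aleksandrov-Clark measure of $f$ at $\alpha$; see \cite[Chapter 9]{CMR}. Its Poisson integral is
$$
u_\alpha(z)=\frac{1-|f(z)|^2}{|\alpha-f(z)|^2}=\int_{\T}P_z\,d\sigma_\alpha,\qquad P_z(\xi)=\frac{1-|z|^2}{|\xi-z|^2}.
$$
To an arc $I\subset\T$ with midpoint $\xi_I$ and length $|I|=m(I)\in(0,1]$ we attach the point $z_I=(1-|I|)\xi_I$ and the Carleson box $Q(I)=\{r\xi:\xi\in I,\ 1-|I|\le r<1\}$. Every point of $\D$ is of the form $z_I$. A positive function $u$ on $\D$ is a $B_2$ weight, in the sense of Bekoll\'e and Bonami \cite{BB}, if
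$$
[u]_{B_2}=\sup_{Q=Q(I)}\bigg(\frac1{A(Q)}\int_Q u\,dA\bigg)\bigg(\frac1{A(Q)}\int_Q\frac{dA}{u}\bigg)<\infty .
$$

Our purpose is to give a simpler proof of the following result, which is Theorem 1.1 of \cite{N}.

\begin{theorem}[Nicolau]\label{main}
Let $\sigma=\sigma_\alpha$ be any Aleksandrov-Clark measure of an analytic mapping $f:\D\to\D$, and let $u=u_\alpha$. Then these three statements are equivalent.

(a) $D(f)<1$.

(b) For some $c>0$, every arc $I\subset\T$ satisfies $\sigma(I)/|I|\ge c\,u(z_I)$.

(c) $[u]_{B_2}<\infty$.
\end{theorem}

Some comments on the proof are in order.

\textbf{1. The idea.} Normalize $P_{z_I}\,d\sigma$ to a probability measure $\lambda_I$. Condition (b) says that $\lambda_I(I)$ is bounded below. The quotient $u(z)/u(z_I)$, which governs (c), is the mean of $P_z/P_{z_I}$ with respect to $\lambda_I$. Finally, $1-D_h(f)(z_I)^2$ is the variance, with respect to $\lambda_I$, of an automorphism sending $z_I$ to $0$. A variance is bounded below as soon as two separated sets carry mass, so no cancellation has to be estimated.

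\textbf{2. Earlier work.} The only previous proof we know is the one in \cite{N}. There, (a)$\Rightarrow$(b) and (b)$\Rightarrow$(a) are two separate estimates of an oscillatory integral. The second cuts the circle into twelve arcs, transports them by an automorphism and compares antipodal pieces. Here the variance replaces the second estimate, and the first is not needed. For the implications involving (c) we keep two ideas of \cite{N}: integrating $\nabla\log u$, and separating the mass on $I$ from the rest. One formula for $P_z/P_{z_I}$ allows us to dispense with the lemma on area means of harmonic functions and with the dyadic decomposition used there. The expression of $D_h(f)$ in terms of $\sigma$ goes back to \cite{AAN} and also appears in \cite{IN1,IN2,N}. The variance formula itself is of course classical.

\textbf{3. Constants.} If $D=D(f)<1$ and $c$ is the best constant in (b), we obtain
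\begin{equation}\label{constants}
(1-D)^2\lesssim c\lesssim 1-D,\qquad \log(1/c)\lesssim[u]_{B_2}\lesssim(1-D)^{-2}.
\end{equation}

\medskip

The paper \cite{N} contains two further descriptions of contractive mappings, and our estimates give these as well. For $w\in\overline\D$ put $P_z(w)=(1-|z|^2)/|1-\bar zw|^2$, which agrees with the previous definition on $\T$.

\begin{theorem}[Nicolau]\label{zeros}
Suppose that $f:\D\to\D$ is analytic and not identically zero. Let $\{a_n\}$ be its zeros, repeated according to multiplicity, and $\nu$ the measure of its singular inner factor. Set
$$
\mu=\sum_n(1-|a_n|^2)\delta_{a_n}+2\nu+2\log|f|^{-1}dm,\qquad p(z)=\int_{\overline\D}P_z\,d\mu .
$$
Then $f$ is contractive if and only if, for some $C>0$,
\begin{equation}\label{zeroscond}
\mu\big(\overline{Q(I)}\big)/|I|\ge C\,p(z_I)\quad\text{for every arc $I$ with } p(z_I)\le C .
\end{equation}
\end{theorem}

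\begin{theorem}[Nicolau]\label{mixing}
Write $\omega(z,E)=\int_EP_z\,dm$. An inner function $f:\D\to\D$ is contractive if and only if, for some $C>0$, all arcs $I$ and all measurable sets $E\subset\T$ satisfy
\begin{equation}\label{mixingcond}
C^{-1}\omega(f(z_I),E)\le\frac{m(f^{-1}(E)\cap I)}{|I|}\le C\,\omega(f(z_I),E).
\end{equation}
\end{theorem}

Section \ref{section2} gives the whole proof of Theorem \ref{main}, using nothing beyond the definitions above. Theorems \ref{zeros} and \ref{mixing} are treated in Section \ref{section3}.

The constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ are always absolute. For $0<\delta<1$, the arc with midpoint $\xi_I$ and length $\delta|I|$ is denoted by $\delta I$.

\section{Proof of Theorem \ref{main}}\label{section2}

For an arc $I$, write $Q=Q(I)$ and
$$
d\lambda_I=\frac{P_{z_I}}{u(z_I)}\,d\sigma,\qquad t=t(z)=\frac{1-|z|}{|I|}\in(0,1],\quad z\in Q .
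$$
Thus $\lambda_I$ is a probability measure. The distance from $z_I$ to $\T$ is $|I|$, and every point of $\overline Q$ lies within $5|I|$ of $z_I$. In particular $P_{z_I}\simeq1/|I|$ on $I$, so that
\begin{equation}\label{mass}
\lambda_I(J)\simeq\frac{\sigma(J)}{|I|\,u(z_I)}\quad\text{for arcs } J\subset I .
\end{equation}
Hence (b) means that $\inf_I\lambda_I(I)>0$.

\begin{lem}\label{kernel}
For every arc $I$,
\begin{align}
t\lesssim u(z)/u(z_I)&\lesssim 1/t, && z\in Q(I),\label{harnack}\\
u(z)/u(z_I)&\lesssim t+\lambda_I(I)/t, && z\in Q(\tfrac12I).\label{split}
\end{align}
\end{lem}

\begin{proof}
Let $z\in Q$ and $\xi\in\T$. Since $|z-z_I|\le5|I|$ and $|\xi-z_I|\ge|I|$, the triangle inequality gives $|\xi-z_I|\simeq|\xi-z|+|I|$. Therefore
$$
\frac{u(z)}{u(z_I)}=\int\frac{P_z}{P_{z_I}}\,d\lambda_I\simeq\int t\bigg(1+\frac{|I|}{|\xi-z|}\bigg)^2d\lambda_I(\xi).
$$
The last integrand lies between $t$ and $4/t$, because $|\xi-z|\ge t|I|$. If $z\in Q(\frac12I)$ and $\xi\notin I$, then $|\xi-z|\ge\sin(\pi|I|/2)\ge|I|$, and the integrand is at most $4t$.
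\end{proof}

Let $\tau_z(w)=(w-z)/(1-\bar zw)$. Differentiating the two expressions for $F$ in \eqref{AC}, and using $|F'|=|\nabla u|$ and $(1-|z|^2)\xi/(\xi-z)^2=\overline{\tau_z(\xi)}P_z(\xi)$, we find
\begin{equation}\label{derivative}
D_h(f)(z)=\frac{(1-|z|^2)|\nabla u(z)|}{2u(z)}=\frac1{u(z)}\bigg|\int\tau_zP_z\,d\sigma\bigg| .
\end{equation}
So $D_h(f)(z_I)=|b|$, where $b=\int\tau_{z_I}\,d\lambda_I$ is the mean of $\tau_{z_I}$. As $|\tau_{z_I}|=1$ on $\T$, this gives
\begin{equation}\label{variance}
1-D_h(f)(z_I)^2=\int|\tau_{z_I}-b|^2\,d\lambda_I .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
$(b)\Rightarrow(a)$. Let $J_1$ and $J_2$ be the first and third quarters of an arc $I$. By \eqref{mass}, (b) and \eqref{harnack} with $t=1/4$,
$$
\lambda_I(J_k)\gtrsim c\,u(z_{J_k})/u(z_I)\gtrsim c,\qquad k=1,2 .
$$
If $\xi\in J_1$ and $\eta\in J_2$, then $|\xi-\eta|\ge|I|$, and so
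\begin{equation}\label{separation}
|\tau_{z_I}(\xi)-\tau_{z_I}(\eta)|=\frac{(1-|z_I|^2)\,|\xi-\eta|}{|1-\bar z_I\xi|\,|1-\bar z_I\eta|}\ge\frac1{25}.
\end{equation}
Thus $|\tau_{z_I}-b|\ge1/50$ throughout one of the two quarters, and \eqref{variance} yields $1-D_h(f)(z_I)^2\gtrsim c$.

\medskip

$(a)\Rightarrow(c)$. Let $D=D(f)$. By \eqref{derivative}, $|\nabla\log u(z)|\le2D/(1-|z|^2)$. Given $z=r\xi\in Q$, integration along the radius from $z'=(1-|I|)\xi$ to $z$ gives
\begin{equation}\label{radial}
|\log u(z)-\log u(z')|\le D\log(2/t).
\end{equation}
Also $u(z')\simeq u(z_I)$, by \eqref{harnack} with $t=1$. Hence $u/u(z_I)$ and its reciprocal are both $\lesssim t^{-D}$ on $Q$. The area mean of $t^{-D}$ over $Q$ is $\lesssim\int_0^1t^{-D}dt$, and therefore $[u]_{B_2}\lesssim(1-D)^{-2}$.

\medskip

$(c)\Rightarrow(b)$. By \eqref{harnack}, the area mean of $u$ over $Q$ is $\gtrsim u(z_I)$. Using \eqref{split} and polar coordinates,
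$$
[u]_{B_2}\gtrsim\frac1{A(Q)}\int_{Q(\frac12I)}\frac{u(z_I)}{u}\,dA\gtrsim\int_0^{1/2}\frac{t\,dt}{t^2+\lambda_I(I)}=\frac12\log\bigg(1+\frac1{4\lambda_I(I)}\bigg),
$$
the right side being infinite if $\lambda_I(I)=0$. So $\lambda_I(I)$ is bounded below independently of $I$, which is (b).
\end{proof}

The theorem is proved, and with it three of the four bounds in \eqref{constants}. The remaining one also comes from the variance.

\medskip

\textbf{The lower bound for $c$.} Let $D=D(f)<1$, $\delta^2=(1-D^2)/8$ and $z=z_{\delta I}$. For $\xi\notin I$ we have $|\xi-z|\ge|I|$, whence $|\tau_z(\xi)-\tau_z(-\xi_I)|\le2(1-|z|)/|\xi-z|\le2\delta$. A variance is at most the mean square distance to any fixed point, so \eqref{variance} gives $8\delta^2\le4\delta^2+4\lambda_{\delta I}(I)$. Consequently, by \eqref{harnack},
$$
\delta^2\le\lambda_{\delta I}(I)\le\frac{2\sigma(I)}{\delta|I|\,u(z)}\lesssim\frac{\sigma(I)}{\delta^2|I|\,u(z_I)},
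$$
that is, $c\gtrsim(1-D)^2$.

\section{Proof of Theorems \ref{zeros} and \ref{mixing}}\label{section3}

Let $\mu$ and $p$ be as in Theorem \ref{zeros}. The measure $\mu$ is not zero because $|f|<1$, so we may now define $d\lambda_I=P_{z_I}d\mu/p(z_I)$, a probability measure on $\overline\D$. We first transfer the estimates of Section \ref{section2} to it.

For $w\in\overline\D$, the quantity $|1-\bar zw|$ is $1$-Lipschitz in $z$ and is at least $\max\{1-|z|,|z-w|\}$. Moreover $|1-\bar z_Iw|\le7|I|$ for $w\in\overline Q$, which gives
\begin{equation}\label{mass2}
\lambda_I\big(\overline{Q(J)}\big)\simeq\frac{\mu\big(\overline{Q(J)}\big)}{|I|\,p(z_I)}\quad\text{for arcs } J\subset I .
\end{equation}
The distance from $Q(\frac12I)$ to $\overline\D\setminus\overline Q$ is $\gtrsim|I|$. So the proof of Lemma \ref{kernel}, with $|1-\bar zw|$ in place of $|\xi-z|$, shows that
\begin{equation}\label{kernel2}
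t\lesssim\frac{p(z)}{p(z_I)}\lesssim\frac1t\ \text{ on } Q,\qquad \frac{p(z)}{p(z_I)}\lesssim t+\frac{\lambda_I(\overline Q)}t\ \text{ on } Q(\tfrac12I).
\end{equation}
The closed boxes over the quarters $J_1,J_2$ are at distance $\gtrsim|I|$ from each other. By the identity in \eqref{separation}, their images under $\tau_{z_I}$ are at distance $\gtrsim1$. Since $|\tau_{z_I}|\le1$, the mean $b=\int\tau_{z_I}d\lambda_I$ satisfies
\begin{equation}\label{variance2}
1-|b|^2\ge\int|\tau_{z_I}-b|^2d\lambda_I\gtrsim\min_{k=1,2}\lambda_I\big(\overline{Q(J_k)}\big).
\end{equation}

The canonical factorization of $f$ (see \cite[Chapter II]{G}) gives $|f(z)|^2=e^{-s}\prod(1-x_n)$, where $s=\int_{\T}P_z\,d\mu$ and $x_n=1-|\tau_z(a_n)|^2=(1-|a_n|^2)P_z(a_n)$. As $p(z)=s+\sum x_n$, it follows that
\begin{equation}\label{modulus}
1-p\le|f|^2\le e^{-p}.
\end{equation}
Logarithmic differentiation of the factors gives, as in \cite{N},
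\begin{equation}\label{logder}
(1-|z|^2)\frac{f'(z)}{f(z)}=-\int_{\overline\D}\frac{P_z}{\tau_z}\,d\mu\quad\text{if } f(z)\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{zeros}]
Suppose that $D=D(f)<1$ and $p(z_I)\le1$. The function $v=1-|f|^2$ satisfies $|\nabla\log v(z)|\le2D/(1-|z|^2)$, so \eqref{radial} holds for $v$. By \eqref{modulus}, $v\le p$ and $v(z_I)\ge p(z_I)/2$. Taking $z=z_{tI}$ with $0<t\le1/2$, we get from \eqref{kernel2} that
$$
t^D\lesssim\frac{v(z)}{v(z_I)}\lesssim\frac{p(z)}{p(z_I)}\lesssim t+\frac{\lambda_I(\overline Q)}t .
$$
Fixing a small $t$ that depends only on $D$, we see that $\lambda_I(\overline Q)$ is bounded below. In view of \eqref{mass2}, this proves \eqref{zeroscond}.

Conversely, assume \eqref{zeroscond}, and let $z=z_I$ be a point where $p(z)$ is small enough in terms of $C$. Then $f(z)\neq0$ by \eqref{modulus}, and $p(z_{J_k})\simeq p(z)$ by \eqref{kernel2}, so \eqref{zeroscond} applies to $J_1$ and $J_2$. By \eqref{mass2} and \eqref{variance2}, $|b|\le\kappa$ for a constant $\kappa=\kappa(C)<1$. Now $|\tau_z|\ge|f(z)|$ at the zeros of $f$ and on $\T$. Hence, $\mu$-almost everywhere,
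$$
\bigg|\frac1{\tau_z}-\overline{\tau_z}\bigg|=\frac{1-|\tau_z|^2}{|\tau_z|}\le\frac{1-|f(z)|^2}{|f(z)|}.
$$
We insert this in \eqref{logder} and use $|f|\,p\le|f|\log|f|^{-2}\le1-|f|^2$ to obtain
$$
D_h(f)(z)\le\kappa\,\frac{|f(z)|\,p(z)}{1-|f(z)|^2}+p(z)\le\kappa+p(z).
$$
Since $p\le\log|f|^{-2}$, there is $\rho<1$ such that $D_h(f)\le(1+\kappa)/2$ wherever $|f|>\rho$.

It remains to deal with the points where $|f|\le\rho$. This reduction also occurs in \cite{N}, and we prove it by normal families. If $D_h(f)(z_n)\to1$ with $|f(z_n)|\le\rho$, a subsequence of $g_n=f\circ\tau_{z_n}^{-1}$ converges locally uniformly to a mapping $g:\D\to\D$ with $D_h(g)(0)=1$, that is, to an automorphism. Choose $w$ with $|g(w)|>\rho$. Along the subsequence we eventually have $|g_n(w)|>\rho$, and so $D_h(g_n)(w)\le(1+\kappa)/2$. This contradicts $D_h(g)(w)=1$.
\end{proof}

The last theorem is an integrated form of Theorem \ref{main}. As in \cite{N}, we use two standard facts, found in \cite[Chapter 9]{CMR}. The first is Aleksandrov's formula $m(B)=\int\sigma_\alpha(B)\,dm(\alpha)$ for Borel sets $B\subset\T$. The second is that, for inner $f$, the measure $\sigma_\alpha$ is carried by the set where $f$ has radial limit $\alpha$.

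\begin{proof}[Proof of Theorem \ref{mixing}]
These two facts and the definition of $u_\alpha$ give
$$
m(f^{-1}(E)\cap I)=\int_E\sigma_\alpha(I)\,dm(\alpha),\qquad\omega(f(z_I),E)=\int_Eu_\alpha(z_I)\,dm(\alpha).
$$
If $f$ is contractive, then \eqref{constants} and \eqref{mass} show that the integrands $\sigma_\alpha(I)/|I|$ and $u_\alpha(z_I)$ are comparable, uniformly in $\alpha$ and $I$. This is \eqref{mixingcond}. Conversely, \eqref{mixingcond} implies that for each $I$ we have $\sigma_\alpha(I)/|I|\ge C^{-1}u_\alpha(z_I)$ for almost every $\alpha$. Choose one $\alpha$ that works for all arcs whose endpoints are roots of unity. Approximation from inside extends the inequality to every arc, so $f$ is contractive by Theorem \ref{main}.
\end{proof}

\end{document}
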